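\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QCTL}{\textsf{QCTL}}
\newcommand{\MSO}{\textsf{MSO}}
\newcommand{\EU}{\textsf{EU}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\keep}{\mathsf{keep}}
\newcommand{\desc}{\mathsf{desc}}
\newcommand{\mstr}{\mathsf{str}}
\newcommand{\mtop}{\mathsf{top}}
\newcommand{\minn}{\mathsf{in}}
\newcommand{\Dn}{\mathrm{Dn}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\pair}[2]{\langle #1;#2\rangle}
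\newcommand{\below}[1]{\Vdash{<}#1}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{Closure Ordinals of QCTL and MSO over Arbitrary-arity Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The closure ordinal of a monotone formula is the number of iterations needed to reach its least fixpoint in all models. We define \emph{descent automata}, which run on trees of arbitrary arity and carry ordinals along their runs, and prove an effective pumping theorem for them.

We then use these automata to determine the closure ordinals of \QCTL{} and of \MSO. For \QCTL, and in particular for the full modal $\mu$-calculus, they are exactly the ordinals $\omega_1\cdot a+\omega\cdot b+c$ with $a,b,c\in\mathbb N$. One can decide whether a formula has a closure ordinal, and compute it. This answers a question of Niwi\'nski, for which upper bounds were known only for fragments of the $\mu$-calculus. For \MSO{} over countable trees, where an induction may also travel upwards, the closure ordinals are exactly $\omega_1$ and the ordinals below $\omega^\omega$, and one can decide which case occurs.
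\end{abstract}

\maketitle

\section{Introduction}

\para{Logics and automata.}
Since Rabin's theorem~\cite{Rab69}, questions about monadic second-order logic (\MSO) on infinite trees have mostly been answered by turning formulas into automata. When a node may have any number of successors, the appropriate automata are those of Janin and Walukiewicz~\cite{JW96,Wal02}. Laroussinie and Markey~\cite{LM24} give them an explicit syntax, that of \EU-automata. They use it to measure the cost of quantification in \MSO{} and in \QCTL, the extension of \textsf{CTL} with quantifiers over atomic propositions.

These quantifiers capture recursion. If $\varphi$ is monotone in the proposition~$X$, its least fixpoint is defined by
\[
\forall X.\ \bigl(\mathbf{AG}(\varphi\Rightarrow X)\Rightarrow X\bigr),
\]
so \QCTL{} contains the modal $\mu$-calculus. The automaton for this formula tells which nodes belong to the fixpoint. It does not tell how long the iteration $\emptyset,\varphi(\emptyset),\varphi(\varphi(\emptyset)),\dots$ takes to reach them, and this may be transfinitely long. The present paper determines the possible lengths.

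\para{Closure ordinals.}
The \emph{closure ordinal} of $\varphi$ is the least $\alpha$ such that, in every model, the iteration is stable after $\alpha$ steps. It is $\omega$ for $p\vee\mathbf{EX}\,X$. The formula $\mathbf{AX}\,X$ has none, since it computes the height of well-founded trees.

Niwi\'nski asked which ordinals are closure ordinals of formulas of the $\mu$-calculus (see~\cite{Cza10,AL13}). Czarnecki~\cite{Cza10} obtained every ordinal below~$\omega^2$. Gouveia and Santocanale~\cite{GS19} obtained $\omega_1$, and proved that closure ordinals are closed under sums. Upper bounds have been found for fragments only:
\begin{itemize}
\item Afshari and Leigh~\cite{AL13} stated that $\omega^2$ bounds the closure ordinals of alternation-free formulas. Afshari, Barlucchi and Leigh~\cite{ABL25} corrected and extended this result, ruling out the countable ordinals from $\omega^2$ on for a fragment of the $\mu$-calculus.
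\item Niwi\'nski, Parys and Skrzypczak~\cite{NPS25} proved a decidable dichotomy, between a bound below $\omega^2$ and no countable bound, for the ranks of well-founded sets in \MSO. It transfers to a restricted form of fixpoint formulas.
\end{itemize}
To our knowledge, the question was open for the full $\mu$-calculus even for countable ordinals, and no restriction was known on the uncountable ones.

With backward modalities, Milanese and Venema~\cite{MV19} obtained every ordinal below~$\omega^\omega$. \emph{Finiteness} of the closure ordinal is known to be decidable, for modal formulas by Otto~\cite{Ott99} and for \MSO{} over trees by Blumensath, Otto and Weyer~\cite{BOW14}.

\para{Our contribution.}
We prove that the known examples are the only ones, even for much stronger logics.
\begin{itemize}
\item A monotone \QCTL{} formula either has no closure ordinal, or has one of the form $\omega_1\cdot a+\omega\cdot b+c$ with $a,b,c\in\mathbb N$. An algorithm decides which case occurs and computes $a$, $b$ and~$c$ (Theorem~\ref{thm-qctl}). This covers the full $\mu$-calculus, over Kripke structures of any cardinality.
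\item Over countable trees, the closure ordinal of a monotone \MSO{} formula is either $\omega_1$ or below~$\omega^\omega$, and one can decide which (Theorem~\ref{thm-mso}). Consequently, the countable closure ordinals of the two-way $\mu$-calculus are exactly those found in~\cite{MV19}.
\end{itemize}

The natural approach is to take a tree in which the iteration is slow, and to make it slower by replacing subtrees. The difficulty is that many stages of the iteration may depend on the same subtree, and that infinitely many replacements may break the inner fixpoints of the formula. We build a new tree instead, from a winning strategy in a finite game. The player who builds the tree never sees any ordinal. He only relies on the promise that certain paths descend finitely often. If he wins, his strategy works for all ordinals at once. If he loses, his opponent wins with finite memory, and this gives a bound.

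Section~\ref{sec-def} defines descent automata, Section~\ref{sec-game} studies the game, and Sections~\ref{sec-qctl} and~\ref{sec-mso} give the two applications.

\section{Definitions}\label{sec-def}

\subsection{Trees and counting constraints}
Trees are rooted, unordered, and labelled over a finite alphabet~$\Sigma$. Each node has finite depth, and may have any number of successors, finite or infinite. We write $T(v)$ for the letter at node~$v$, and $T_v$ for the subtree at~$v$.

A \emph{family} over a finite set $\Xi$ is a map from some index set to~$\Xi$. A \emph{counting constraint} is a boolean combination of conditions ``at least $k$ indices have their value in $\Xi'$'' and ``infinitely many indices have their value in $\Xi'$'', where $\Xi'\subseteq\Xi$. Satisfiability of such constraints is decidable: it suffices to try the multiplicities $0,\dots,K,\aleph_0$, where $K\ge1$ bounds the integers in the constraint. Adding copies of a value that already occurs infinitely often does not affect any constraint.

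An \emph{\EU-pair} $\pair EU$ consists of a finite multiset $E$ over $\Xi$ and a set $U\subseteq\Xi$~\cite{LM24}. A family satisfies it if one can pick distinct indices whose values form~$E$, in such a way that all other indices have their value in~$U$. This is a counting constraint.

\subsection{Automata and games}
An \emph{automaton} is a tuple $(Q,q_0,\tau,\pi)$, where $Q$ is finite, $q_0\in Q$, each $\tau(q,a)$ is a counting constraint over~$Q$, and $\pi\colon Q\to\mathbb N$ gives priorities. A \emph{run from $(v,q)$} is a map $\rho\colon T_v\to Q$ such that $\rho(v)=q$ and, at each node~$u$, the states of the successors satisfy $\tau(\rho(u),T(u))$. It is \emph{accepting} if every infinite branch satisfies the \emph{parity condition}: the least priority seen infinitely often is even. A tree is accepted if there is an accepting run from its root and~$q_0$. In an \emph{\EU-automaton}, each $\tau(q,a)$ is a disjunction of \EU-pairs.

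We rely on three classical results. In all games, a player who cannot move loses.

\begin{proposition}[\cite{JW96,Wal02}]\label{prop-aut}
From an \MSO{} sentence one can compute an \EU-automaton that accepts exactly its models, among trees of arbitrary arity.
\end{proposition}

Explicit constructions for trees of finite arity are given in~\cite{LM24}.

\begin{proposition}[\cite{Zie98}]\label{prop-pos}
Parity games of any cardinality are determined. Each player has one positional strategy that wins from all the positions where this player can win.
\end{proposition}

\begin{proposition}[\cite{BL69}]\label{prop-bl}
In a finite game with an $\omega$-regular winning condition, one player has a finite-memory winning strategy. This player and such a strategy can be computed.
\end{proposition}

\subsection{Closure ordinals}
Let $\varphi(X,x)$ be an \MSO{} formula that is monotone in the set variable~$X$. On a tree~$T$ it defines the operator $F(Y)=\{v\mid T\models\varphi(Y,v)\}$, whose \emph{stages} are
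\[
F^\gamma=\bigcup_{\delta<\gamma}F(F^\delta).
\]
The \emph{rank} $\rk(v)$ is the least $\gamma$ such that $v\in F^{\gamma+1}$. It is $\infty$ if $v$ is not in the least fixpoint. Thus $v\in F^\gamma$ if, and only if, $\rk(v)<\gamma$. The \emph{closure ordinal} of $\varphi$ over a class of trees is the supremum of $\rk(v)+1$, over all trees of the class and all nodes $v$ in their least fixpoints. We write $\cl(\varphi)$ for the closure ordinal over all trees, and let $\cl(\varphi)=\infty$ if the ranks are unbounded.

We call $\varphi$ \emph{forward} if it is given as a sentence evaluated in the subtree $T_x$, labelled with $X\cap T_x$. Formulas of \QCTL{} (in the tree semantics) and of the $\mu$-calculus are forward. For the $\mu$-calculus, unwinding preserves ranks, so $\cl(\varphi)$ is also the closure ordinal over all Kripke structures.

\subsection{Descent automata}

\begin{definition}
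A \emph{descent automaton} is a tuple $\cD=(P,p_0,\Gamma,\tau,\keep,\desc,\pi)$, where
\begin{itemize}
\item $P$ is a finite set of states, $p_0\in P$, and $\pi\colon P\to\mathbb N$ gives priorities;
\item $\Gamma$ is a finite set of colours, and each $\tau(p,a)$ is a counting constraint over $\Sigma\times\Gamma$;
\item $\keep$ and $\desc$ are maps from $P\times\Gamma$ to $2^P$.
\end{itemize}
\end{definition}

A \emph{thread} on a tree $T$ is a pair $(v,p)$ of a node and a state. A \emph{move} of this thread gives a colour $g_u$ to each successor $u$ of~$v$, so that the family $(T(u),g_u)_u$ satisfies $\tau(p,T(v))$. The move creates a \emph{keeping edge} from $(v,p)$ to $(u,p')$ for each $p'\in\keep(p,g_u)$, and a \emph{descending edge} for each $p'\in\desc(p,g_u)$.

We use two semantics. The first one counts descending edges up to a finite bound.

\begin{definition}
Let $W_0$ be the set of all threads on~$T$. For $r\ge1$, let $W_r$ be the winning region of Automaton in the following parity game. At a thread, Automaton picks a move all of whose descending edges end in~$W_{r-1}$. His opponent Pathfinder then picks one of its keeping edges, and the game continues from the target of this edge. The tree $T$ is \emph{$n$-accepted} if the thread formed by its root and $p_0$ is in~$W_n$.
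\end{definition}

By induction, $W_r\subseteq W_{r-1}$. The second semantics labels threads with ordinals, some of which may be fixed in advance. Consider the graph on~$P$ whose keeping and descending edges are given by $\keep$ and $\desc$. A \emph{load} is a partial map from $P$ to the ordinals, such that no strongly connected component of this graph contains both a loaded state and a descending edge.

\begin{definition}\label{def-run}
Fix a load and an initial label $\alpha_0$, equal to the load of $p_0$ if $p_0$ is loaded. An \emph{ordinal run} gives a move and an ordinal \emph{label} to each \emph{active} thread. An active thread $(v,p)$ with label $\alpha>0$ also gives each successor $u$ of $v$ a \emph{descent value} smaller than~$\alpha$. A keeping edge has the label of its source as its \emph{value}. A descending edge has the corresponding descent value as its value, and is discarded if its source has label~$0$.

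The only active thread at the root has state $p_0$ and label~$\alpha_0$. Any other thread is active exactly when it is the target of a non-discarded edge from an active thread. Its label is the load of its state, if there is one, and the largest value of such an edge otherwise.

The run is \emph{accepting} if
\begin{enumerate}
\item[(A1)] every infinite path of keeping edges between active threads satisfies the parity condition,
\end{enumerate}
and if, for every active thread $(v,p)$ with label $\alpha$ and every $\gamma<\alpha$:
\begin{enumerate}
\item[(A2)] if $\alpha$ is a successor ordinal, all descent values of $(v,p)$ equal $\alpha-1$;
\item[(A3)] if $\alpha$ is countable, there is a depth beyond which every active thread in $T_v$ with label at least $\alpha$ has all its descent values at least~$\gamma$;
\item[(A4)] if the move of $(v,p)$ gives the same colour to infinitely many successors, then infinitely many of these have descent value at least~$\gamma$.
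\end{enumerate}
\end{definition}

A limit label can thus be approached in two ways: by going deep into the tree~(A3), or by using many successors of one node~(A4).

\begin{example}
Let $P=\{p\}$ and $\Gamma=\{0,1\}$. Require infinitely many successors of colour~$1$, let $\desc(p,1)=\{p\}$, and create no other edges. A tree is $n$-accepted when it contains a top part of height~$n$ that branches infinitely at each inner node. By (A4), a well-founded tree carrying an accepting ordinal run has height at least~$\alpha_0$.
\end{example}

\subsection{Related formalisms}
\mbox{}

\para{Distance and cost automata~\cite{CL08,Boj15}.}
Under $n$-acceptance, descent automata are essentially alternating distance-parity automata. Boundedness for inductions was reduced to such automata in~\cite{BOW14}. We borrow from Boja\'nczyk~\cite{Boj15} the idea of replacing a bound by an $\omega$-regular condition, and of recovering the bound from a finite-memory strategy.

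\para{Ordinal ranks in \MSO~\cite{NPS25}.}
This is the closest earlier work. It also uses a finite game, in which one outcome gives a bound below $\omega^2$ and the other gives trees of every countable rank. The rank there is that of one well-founded set of nodes. For a general fixpoint, several threads with different ordinals share a node, and one branch may carry infinitely many descending edges of different threads. The marked edges of Section~\ref{sec-game} deal with this.

\para{Well-annotations~\cite{Koz88,AL13,ABL25}.}
The labels of ordinal runs recall Kozen's well-annotations. Those certify upper bounds on ranks. Our labels certify lower bounds, while a separate automaton certifies that the rank is not~$\infty$.

\section{A game for descent automata}\label{sec-game}

This section proves the pumping theorem on which both applications rest.

\begin{theorem}\label{thm-pump}
There is an algorithm that, given a descent automaton $\cD$ and an automaton~$\cC$, returns one of the following answers:
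\begin{itemize}
\item an integer $n\ge1$ such that no tree accepted by $\cC$ is $n$-accepted by~$\cD$;
\item ``unbounded'', in which case, for every load and every initial label, $\cD$ has an accepting ordinal run on some tree accepted by~$\cC$.
\end{itemize}
\end{theorem}

\subsection{The game}
Let $C$ be the set of states of~$\cC$, $c_0$ its initial state and $\tau_\cC$ its transition function. The players are Builder and Pathfinder. Positions are triples $(a,c,S)\in\Sigma\times C\times2^P$. Builder first chooses a letter~$a_0$, and the game starts from $(a_0,c_0,\{p_0\})$.

A \emph{record} at position $(a,c,S)$ is a tuple $(b,c',(g_p)_{p\in S})\in\Sigma\times C\times\Gamma^S$. It describes one successor. A \emph{plan} is a family of records whose components $c'$ satisfy $\tau_\cC(c,a)$, and whose components $(b,g_p)$ satisfy $\tau(p,a)$ for each $p\in S$. A round has two steps.
\begin{enumerate}
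\item Builder announces a set of records that is the range of some plan.
\item Pathfinder picks a record $(b,c',(g_p)_{p\in S})$ in this set. This defines keeping edges from each $p\in S$ to the states of $\keep(p,g_p)$, and descending edges to those of $\desc(p,g_p)$. She then \emph{marks} some of these edges. The next position is $(b,c',S')$, where $S'$ is the set of targets of the marked edges.
\end{enumerate}
An infinite play draws a graph with layers $S_0,S_1,\dots$. Its edges are all the edges of each round, marked or not, whose target lies in the next layer. Pathfinder wins the play if both of the following hold:
\begin{enumerate}
\item[(P1)] no infinite path of marked edges contains infinitely many descending edges;
\item[(P2)] the sequence of states of~$\cC$, or some infinite path of keeping edges, violates its parity condition.
\end{enumerate}

The game is finite. It is computable, because satisfiability of counting constraints is decidable, and its winning condition is $\omega$-regular. Hence Theorem~\ref{thm-pump} follows from Proposition~\ref{prop-bl} and the next two lemmas.

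\subsection{When Pathfinder wins}

\begin{lemma}
From a finite-memory winning strategy of Pathfinder, one can compute $n\ge1$ such that no tree accepted by $\cC$ is $n$-accepted by~$\cD$.
\end{lemma}

\begin{proof}
Let $N$ be the product of $|P|$, the number of positions and the number of memory states. In a finite play that follows the strategy, no path of marked edges has more than $N$ descending edges. Otherwise two of these edges would end with the same state of~$P$, the same position and the same memory state. By repeating forever his announcements between these two moments, Builder would obtain a play that violates~(P1).

Let $n=N+1$. Suppose that $T$ has an accepting run $\rho$ of~$\cC$ and is $n$-accepted by~$\cD$. The \emph{level} of a thread is the largest $r\le n$ such that it belongs to~$W_r$. For each $1\le r\le n$, fix a positional winning strategy on~$W_r$, and let each thread of level~$r$ use the move given by this strategy. Then keeping edges do not lower the level, and descending edges lower it by at most one.

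Builder now follows~$T$. At a node~$v$, in position $(T(v),\rho(v),S)$, his plan consists of the records of the successors of~$v$. These are given by $T$, by~$\rho$, and by the moves of the threads $(v,p)$ for $p\in S$. When Pathfinder picks a record, he goes to a successor with that record. The moves he needs exist: each such thread ends a marked path from the root, so its level is at least $n-N=1$.

Thus Builder is never stuck, and since Pathfinder wins, the play is infinite. The run $\rho$ is accepting. Along an infinite path of keeping edges the level is eventually constant, so the path eventually follows a single winning strategy. Hence (P2) fails, a contradiction.
\end{proof}

\subsection{When Builder wins}

\begin{lemma}
If Builder wins, then for every load and every initial label, $\cD$ has an accepting ordinal run on some tree accepted by~$\cC$.
\end{lemma}

\begin{proof}
For each countable $\alpha>0$, fix a non-decreasing map $f_\alpha\colon\mathbb N\to\alpha$ such that every $\gamma<\alpha$ is at most some $f_\alpha(d)$.

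We build the tree, a run of $\cC$ and the ordinal run from the root downwards. Each node $v$ comes with a finite play that follows Builder's winning strategy. This play ends in a position $(a,c,S)$, where $a$ is the letter of~$v$, $c$ is its state in~$\cC$, and $S$ is the set of states of its active threads. We write $\ell(p)$ for the label of $(v,p)$.

\emph{Default values.} Let $d$ be the depth of~$v$, and let $p\in S$ with $\ell(p)>0$. If $\ell(p)$ is a successor ordinal, the default value of $p$ is $\ell(p)-1$. Otherwise it is the largest among $0$ and the ordinals $f_\alpha(d)$, where $\alpha$ ranges over the finitely many countable labels with $0<\alpha\le\ell(p)$ that occur at $v$ or at one of its ancestors. In both cases it is smaller than $\ell(p)$.

\emph{Successors.} Take a plan whose range is Builder's next announcement. Create one successor of $v$ for each of its indices, with the default values as descent values. Next, consider each record that occurs infinitely often in the plan, and each map $h$ that gives an ordinal $h(p)<\ell(p)$ to every $p\in S$ with $\ell(p)>0$. For each such pair, create $\aleph_0$ further successors with this record. On them, the descent value of $p$ is the larger of $h(p)$ and the default value. The enlarged family is still a plan, so it defines moves for the active threads at~$v$.

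Definition~\ref{def-run} now determines the active threads at each successor~$u$, and their labels. To extend the play to~$u$, let Pathfinder pick the record of~$u$ and mark one non-discarded edge into each active thread. If the thread is not loaded, she chooses an edge of largest value.

\emph{Acceptance.} Condition (A2) holds by the choice of default values. So does (A3), beyond any depth $d$ with $f_\alpha(d)\ge\gamma$. For (A4), a colour that occurs infinitely often belongs to a record that occurs infinitely often in the plan, and we may take $h(p)=\gamma$.

Every infinite branch yields a play that follows Builder's strategy. This play satisfies~(P1). Indeed, a marked path with infinitely many descending edges eventually stays in a strongly connected component that contains a descending edge, and so contains no loaded state. From then on, each label on the path equals the value of the marked edge leading to it. The labels then never increase and decrease infinitely often, which is impossible. Since Builder wins the play, (P2) fails. As this holds on every branch, the run of $\cC$ is accepting and (A1) holds.
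\end{proof}

\section{Application to \QCTL}\label{sec-qctl}

Fix a forward monotone formula~$\varphi$, for instance a monotone \QCTL{} formula. Let $\cC$ be an automaton for the trees whose root belongs to the least fixpoint; it exists by Proposition~\ref{prop-aut}. The rank of a node depends only on its subtree. Hence $\cl(\varphi)>\alpha$ if, and only if, $\cC$ accepts a tree whose root has rank at least~$\alpha$.

We use the notation
\[
\theta_0=1,\qquad\theta_1=\omega,\qquad\theta_2=\omega_1,\qquad\theta_3=\infty,
\]
where $\infty$ is above every ordinal. We shall see that a gap of $\theta_j$ between two ranks can be certified by one descending edge, and that iterating such certificates produces every gap below~$\theta_{j+1}$.

\subsection{From formulas to refutations}

\begin{lemma}\label{lem-ref}
One can compute an \EU-automaton $\cN=(Q,q_0,\tau_\cN,\pi)$ and a set $Z\subseteq Q\setminus\{q_0\}$, such that $\pi(q_0)=0$, the state $q_0$ occurs in no \EU-pair, and the following holds on every tree. We have $\rk(v)>\gamma$ if, and only if, there is an accepting run from $(v,q_0)$ in which every node with a state in $Z$ has rank at least~$\gamma$.
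\end{lemma}

\begin{proof}
Take an \EU-automaton for $\neg\varphi$, which reads membership in $X$ as an extra bit. Make it guess this bit and store it in its state. At the root, use a fresh initial state $q_0$, which assumes that the bit is~$0$. Let $Z$ consist of the other states with bit~$0$. By monotonicity, there is an accepting run from $(v,q_0)$ with no state of $Z$ on a set $Y$ exactly when $v\notin F(Y\setminus\{v\})$.

It remains to check that $v\in F^{\gamma+1}$ if, and only if, $v\in F(F^\gamma\setminus\{v\})$. One direction is monotonicity. For the other, let $\delta=\rk(v)\le\gamma$. Then $v\in F(F^\delta)$ and $F^\delta\subseteq F^\gamma\setminus\{v\}$.
\end{proof}

We write $(v,q)\Vdash\gamma$ if there is an accepting run of $\cN$ from $(v,q)$ in which every node with a state in~$Z$, including possibly~$v$, has rank at least~$\gamma$. This property passes to smaller ordinals, and to every pair $(u,\rho(u))$ of a witnessing run~$\rho$. We write $(v,q)\below\alpha$ if $(v,q)\Vdash\gamma$ for all $\gamma<\alpha$. By Lemma~\ref{lem-ref},
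\[
\rk(v)\ge\alpha\quad\text{if, and only if,}\quad(v,q_0)\below\alpha .
\]

\subsection{Refutations at limit ordinals}
When $\alpha$ is a limit, $(v,q)\below\alpha$ involves infinitely many runs. We replace them by a single object. In it, some elements of the existential part of an \EU-pair are not given to one successor, but have infinitely many candidates.

Let $\gamma<\alpha$. A \emph{limit step} at $(v,q)$ consists of a pair $\pair EU$ of $\tau_\cN(q,T(v))$, a decomposition $E=E'\uplus E''$, and a map $\nu$ from the successors of $v$ to $Q$ that satisfies $\pair{E'}U$, such that
\begin{enumerate}
\item[(L1)] for each $q''\in E''$, infinitely many successors $u$ satisfy $(u,q'')\Vdash\gamma$;
\item[(L2)] every successor $u$ satisfies $(u,\nu(u))\below\alpha$.
\end{enumerate}

\begin{lemma}\label{lem-limit}
Let $j\in\{1,2\}$ and $\alpha=\gamma+\theta_j$. Consider the game in which Automaton picks a limit step at $(v,q)$, Pathfinder picks a successor~$u$, and the play continues from $(u,\nu(u))$. From every pair $(v,q)\below\alpha$, Automaton can play without getting stuck. If $j=2$, he can moreover ensure the parity condition of~$\cN$.
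\end{lemma}

\begin{proof}
Let $j=1$. By (L2), it suffices to find one limit step. For each $n$, take a run $\rho_n$ witnessing $(v,q)\Vdash\gamma+n$. After passing to a subsequence, all these runs use the same pair $\pair EU$ at~$v$. List $E$ as $q_1,\dots,q_e$, and let $u_{n,i}$ be the successor that $\rho_n$ uses for~$q_i$. After passing to a further subsequence, each sequence $(u_{n,i})_n$ is either constant or injective.

Put $q_i$ in $E''$ in the injective case; this gives~(L1). In the constant case, put $q_i$ in $E'$ and let $\nu(u_{n,i})=q_i$. Any other successor $u$ gets a state of $U$ from all but finitely many~$\rho_n$. Let $\nu(u)$ be a state of $U$ that it gets infinitely often. Then (L2) holds.

Now let $j=2$. We split each round as follows. Automaton picks $\pair EU$, a decomposition satisfying~(L1), and distinct successors for the elements of~$E'$. Pathfinder picks a successor~$u$. If $u$ was chosen for an element of~$E'$, it gets that state; otherwise Automaton gives it a state of~$U$. Automaton loses as soon as the play reaches a pair that does not satisfy $\below\alpha$. This is a parity game. A winning strategy of Automaton in it defines limit steps, by collecting his answers for all~$u$.

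Suppose that Pathfinder wins from some $(v,q)\below\alpha$, with a positional strategy. There is a countable set $K$ of nodes that contains $v$ and satisfies the following for each $w\in K$:
\begin{enumerate}
\item[(a)] for each $q'\in Q$, if only finitely many successors $u$ of $w$ satisfy $(u,q')\Vdash\gamma$, then they are all in~$K$;
\item[(b)] $K$ contains Pathfinder's answer to every choice of Automaton at $w$ that uses only successors in~$K$.
\end{enumerate}
Indeed, each choice in (b) involves finitely many successors, so closing under these rules preserves countability. Since $\alpha$ has cofinality~$\omega_1$, there is $\gamma'$ with $\gamma\le\gamma'<\alpha$ such that, for all $u\in K$ and $q'\in Q$, $(u,q')\Vdash\gamma'$ implies $(u,q')\below\alpha$. Take a run $\rho$ witnessing $(v,q)\Vdash\gamma'$.

At $(w,\rho(w))$ with $w\in K$, Automaton plays the pair $\pair EU$ used by~$\rho$. He puts in $E'$ the elements that $\rho$ assigns to successors in~$K$, and uses those successors for them. The remaining elements satisfy (L1) by~(a). By~(b), Pathfinder answers with some $u\in K$. Either $u$ was chosen for the state $\rho(u)$, or $\rho(u)\in U$ and Automaton gives it this state. So the play follows a branch of $\rho$ inside~$K$. It only visits pairs that satisfy $\below\alpha$, and it satisfies the parity condition if it is infinite. Thus Pathfinder loses, a contradiction.
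\end{proof}

\subsection{Construction of the descent automaton}
Fix either a sequence $j_1,\dots,j_k$ in $\{0,1,2\}$, or $k=1$ and $j_1=3$. Let
\[
\beta_1=0,\qquad\beta_{i+1}=\beta_i+\theta_{j_i},\qquad\Theta=\beta_{k+1}.
\]
The interval $[\beta_i,\beta_{i+1})$ is the $i$-th \emph{block}. It has up to three \emph{modes}:
\begin{itemize}
\item the strict mode $\mstr_i$;
\item if $j_i\le2$, the mode $\mtop_i$, whose \emph{kind} is $j_i$;
\item if $j_i\ge1$, the mode $\minn_i$, whose \emph{kind} is $j_i-1$.
\end{itemize}
The last two are called \emph{weak}. The states of $\cD$ are the pairs $(q,m)$ of a state of $\cN$ and a mode. A thread $(v,(q,m))$ of block~$i$ with label $\alpha$ is meant to certify $(v,q)\Vdash\beta_i+\alpha$ if $m$ is strict, and $(v,q)\below{\beta_i+\alpha}$ if $m$ is weak and $\alpha>0$.

A state of $Z$ calls for a lower bound on the rank of its node, so it launches new threads from~$q_0$. For a mode $m$ of block~$i$, let
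\[
L(q,m)=\begin{cases}
\{(q,m)\}&\text{if }q\notin Z,\\
\{(q,m),\ (q_0,m^\circ),\ (q_0,\mtop_{i-1})\}&\text{if }q\in Z.
\end{cases}
\]
Here $m^\circ=m$ if $m$ is weak, $m^\circ=\minn_i$ if $m$ is strict, and pairs whose mode does not exist are omitted.

Colours are pairs $(q',A)\in Q\times2^Q$. The constraint $\tau((q,m),a)$ asks for a pair $\pair EU$ of $\tau_\cN(q,a)$ and a decomposition $E=E'\uplus E''$ such that:
\begin{itemize}
\item the first components of the colours satisfy $\pair{E'}U$;
\item each state of $E''$ belongs to the second component for infinitely many successors;
\item $E''$ is empty if $m$ is strict or of kind~$0$.
\end{itemize}
Table~\ref{tab-edges} gives the edges. The priority of $(q,m)$ is $0$ if $m$ has kind~$1$, and $\pi(q)$ otherwise. The initial state will be $(q_0,\mtop_k)$ or $(q_0,\minn_k)$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
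\begin{tabular}{|l|c|c|}
\hline
mode $m$ of block $i$ & $\keep$ & $\desc$\\
\hline
strict & $L(q',m)$ & $\emptyset$\\
kind $0$ & $\emptyset$ & $L(q',\mstr_i)$\\
kind $1$ & $L(q',m)$ & $\bigcup_{q''\in A\cup\{q'\}}L(q'',\mstr_i)$\\
kind $2$ & $L(q',m)$ & $\bigcup_{q''\in A}L(q'',\mstr_i)$\\
\hline
\end{tabular}
\medskip
\caption{Edges from state $(q,m)$ to a successor of colour $(q',A)$}\label{tab-edges}
\end{table}

We load each state of mode $\mtop_i$ with~$\theta_{j_i}$. This is a load: descending edges from this mode leave it, and no path comes back to it afterwards.

\subsection{Correctness proof}
Let $\gamma_{i,r}=\beta_i+\theta_{j_i-1}\cdot r$ if $j_i\ge1$, and $\gamma_{i,r}=\beta_i$ if $j_i=0$. Say that a thread $(v,(q,m))$ is \emph{$r$-valid} in the following cases:
\begin{itemize}
\item $m=\mstr_i$ and $(v,q)\Vdash\gamma_{i,r}$;
\item $m=\minn_i$ and $(v,q)\below{\gamma_{i,r}}$;
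\item $m=\mtop_i$ and $(v,q)\below{\beta_{i+1}}$.
\end{itemize}

\begin{proposition}\label{prop-complete}
On every tree, every $r$-valid thread belongs to~$W_r$.
\end{proposition}

\begin{proof}
We first note that, if $m$ is strict or of kind at least~$1$ and $(u,(q',m))$ is $r$-valid with $r\ge1$, then so are all threads of $L(q',m)$ at~$u$. This only needs checking when $q'\in Z$. In the strict case, $\rk(u)\ge\gamma_{i,r}\ge\beta_i$. In the weak case, the threshold $\alpha\ge\beta_i$ in the definition of validity is a limit ordinal, so $(u,q')\below\alpha$ gives $\rk(u)\ge\alpha$. In both cases the threads launched from $q_0$ are $r$-valid.

We argue by induction on~$r$, the case $r=0$ being trivial. Let $r\ge1$, and put $\gamma=\gamma_{i,r-1}$. For a weak mode of block~$i$ and of kind~$j$, the threshold is $\alpha=\gamma+\theta_j$. For $\minn_i$ this is the definition of $\gamma_{i,r}$. For $\mtop_i$ it holds because $\theta_{j_i}$ absorbs the finite multiples of $\theta_{j_i-1}$. Automaton plays as follows.
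\begin{itemize}
\item In mode $\mstr_i$, he follows a run witnessing $\gamma_{i,r}$, with empty second components.
\item In a mode of kind~$0$, he plays the first step of a run witnessing~$\gamma$, with empty second components.
\item In a mode of kind $1$ or~$2$, he follows the strategy of Lemma~\ref{lem-limit}. He gives each successor $u$ the colour $\bigl(\nu(u),\{q''\in E''\mid(u,q'')\Vdash\gamma\}\bigr)$.
\end{itemize}
Whenever Pathfinder goes to a thread launched from~$q_0$, he starts afresh from that thread.

By the initial observation, keeping edges lead to $r$-valid threads. If $r\ge2$, descending edges lead to $(r-1)$-valid threads, so in all cases they end in $W_{r-1}$. An infinite play that visits $q_0$ infinitely often is won, since the priority $0$ occurs infinitely often. Any other infinite play eventually stays in one mode and follows one of the strategies above, so it is won as well.
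\end{proof}

\begin{proposition}\label{prop-sound}
Consider an accepting ordinal run of $\cD$ that starts from $(q_0,\mtop_k)$, or from $(q_0,\minn_k)$ with a label smaller than~$\theta_{j_k}$. Let $(v,(q_0,m))$ be an active thread, where $m$ is a weak mode of block~$i$, and let $\delta$ be smaller than its label. Then $\rk(v)>\beta_i+\delta$.
\end{proposition}

\begin{proof}
By induction on depth, all labels in modes $\mstr_i$ and $\minn_i$ are smaller than~$\theta_{j_i}$. Hence labels are finite in modes of kind~$0$, and countable in modes of kind~$1$.

We argue by induction on $\gamma=\beta_i+\delta$, and build a run of $\cN$ witnessing $(v,q_0)\Vdash\gamma$. Each node $u$ of $T_v$ receives a state $q'$ and a mode $m'\in\{m,\mstr_i\}$, subject to the following invariant:
\begin{quote}
all threads of $L(q',m')$ at $u$ are active; those of block $i$ have label at least~$\delta$, and greater than $\delta$ if $m'=m$.
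\end{quote}
The node $v$ receives $q_0$ and~$m$. To continue from~$u$, we look at the move of the thread $(u,(q',m'))$, with its pair $\pair EU$ and its decomposition $E=E'\uplus E''$.

If $m'$ is strict, each successor receives the first component of its colour, in mode $\mstr_i$. The keeping edges maintain the invariant.

Suppose that $m'=m$. For each element $q''$ of~$E''$, condition (A4) gives infinitely many successors that have $q''$ in their second component and descent value at least~$\delta$. We pick one for each element of~$E''$, all distinct and different from those used for~$E'$, and give it $q''$ in mode $\mstr_i$. Every other successor receives the first component of its colour. Its mode is $\mstr_i$ if $m$ has kind $0$ or $1$ and its descent value is at least~$\delta$, and $m$ otherwise. For kind~$0$, the first case always applies by~(A2). The invariant is maintained by the descending edges for successors in mode $\mstr_i$, and by the keeping edges for the others. The states given to the successors satisfy $\pair EU$.

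We thus obtain a run of~$\cN$. Each infinite branch eventually follows keeping edges within one mode. This mode does not have kind~$1$: labels in mode $m$ do not decrease along keeping edges, so by (A3) all descent values are eventually at least~$\delta$. It is therefore strict or of kind~$2$, and the branch is accepting by~(A1).

Finally, let $u$ receive a state of~$Z$. We show that $\rk(u)\ge\gamma$.
\begin{itemize}
\item If $\delta>0$, then $j_i\ge1$, and the invariant gives a thread from $q_0$ at~$u$, in a weak mode of block~$i$, with label at least~$\delta$. By induction, $\rk(u)>\beta_i+\delta'$ for all $\delta'<\delta$.
\item If $\delta=0$ and $i>1$, the thread $(u,(q_0,\mtop_{i-1}))$ is active, with label $\theta_{j_{i-1}}$. By induction, $\rk(u)>\beta_{i-1}+\delta'$ for all $\delta'<\theta_{j_{i-1}}$, so that $\rk(u)\ge\beta_i$.
\item If $\delta=0$ and $i=1$, then $\gamma=0$.\qedhere
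\end{itemize}
\end{proof}

\subsection{Results about closure ordinals}

\begin{proposition}\label{prop-tests}
\mbox{}
\begin{enumerate}
\item If $j_k\le2$, it is decidable whether $\cl(\varphi)>\Theta$.
\item If $j_k\ge1$, it is decidable whether $\cl(\varphi)\ge\Theta$. If not, then $\cl(\varphi)\le\gamma_{k,n}$ for some integer~$n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm-pump} to $\cD$ and~$\cC$.

For (1), the initial state is $(q_0,\mtop_k)$. If the answer is an integer, then by Proposition~\ref{prop-complete} no tree accepted by $\cC$ has a root of rank at least~$\Theta$. If the answer is ``unbounded'', Proposition~\ref{prop-sound} provides such a tree.

For (2), the initial state is $(q_0,\minn_k)$. If the answer is an integer~$n$, Proposition~\ref{prop-complete} gives $\cl(\varphi)\le\gamma_{k,n}<\Theta$. Otherwise, for each $\delta<\theta_{j_k}$, we take $\delta+1$ as the initial label. Proposition~\ref{prop-sound} gives $\cl(\varphi)>\beta_k+\delta$, hence $\cl(\varphi)\ge\Theta$.
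\end{proof}

\begin{theorem}\label{thm-qctl}
Let $\varphi$ be a monotone \QCTL{} formula, or more generally a forward monotone \MSO{} formula. Then either $\cl(\varphi)=\infty$, or
\[
\cl(\varphi)=\omega_1\cdot a+\omega\cdot b+c\qquad\text{for some }a,b,c\in\mathbb N.
\]
Moreover, $\cl(\varphi)$ can be computed from~$\varphi$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop-tests}(2) with $j_1=3$ decides whether $\cl(\varphi)=\infty$. If not, it gives $\cl(\varphi)\le\omega_1\cdot n$ for some~$n$. Hence $\cl(\varphi)=\omega_1\cdot a+\delta$ with $a$ finite and $\delta$ countable. Apply it again with $a+1$ blocks of length~$\omega_1$. Since $\cl(\varphi)<\omega_1\cdot(a+1)$, we get $\delta\le\omega\cdot n'$ for some~$n'$. So $\delta=\omega\cdot b+c$.

To compute the value, enumerate the ordinals $\lambda$ of this form until $\cl(\varphi)\ge\lambda$ holds and $\cl(\varphi)>\lambda$ fails. Whether $\cl(\varphi)>\lambda$ is decided by Proposition~\ref{prop-tests}(1), or by an emptiness test on $\cC$ when $\lambda=0$. This also decides $\cl(\varphi)\ge\lambda$ for successor~$\lambda$, and Proposition~\ref{prop-tests}(2) decides it for limit~$\lambda$.
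\end{proof}

Gouveia and Santocanale~\cite{GS19} proved that every finite sum of $0$, $1$, $\omega$ and $\omega_1$ is the closure ordinal of a formula of the $\mu$-calculus. Together with Theorem~\ref{thm-qctl}, this answers Niwi\'nski's question.

\begin{corollary}
The closure ordinals of the modal $\mu$-calculus, and those of \QCTL, are exactly the ordinals $\omega_1\cdot a+\omega\cdot b+c$ with $a,b,c\in\mathbb N$. In particular, the countable ones are exactly the ordinals below~$\omega^2$.
\end{corollary}

One can also decide whether a formula is \emph{constructive} in the sense of Fontaine and Venema~\cite{FV18}, that is, whether its closure ordinal is at most~$\omega$. For the trees considered in~\cite{LM24}, we obtain the following.

\begin{corollary}
Over trees in which every node has finitely many successors, the closure ordinal of a monotone \QCTL{} formula is $\omega_1$ or below~$\omega^2$, and it can be computed.
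\end{corollary}

\begin{proof}
Add to every transition of $\cC$ the constraint that there are finitely many successors. The class is closed under taking subtrees, so the proof of Theorem~\ref{thm-qctl} applies unchanged. Its trees are countable, so the closure ordinal is at most~$\omega_1$.
\end{proof}

\section{Application to \MSO}\label{sec-mso}

We now let $\varphi(X,x)$ be an arbitrary monotone \MSO{} formula, so that the rank of a node may depend on the whole tree. The iteration can then visit several subtrees one after the other, and their delays add up. This is how the ordinals $\omega^r$ arise. We shall use the fact that $\delta+\eta<\omega^r$ whenever $\delta,\eta<\omega^r$.

We work on labellings of the full binary tree $\{0,1\}^*$. They are trees in the sense of Section~\ref{sec-def}, once each letter records whether its node is a left or a right successor.

\subsection{Localising the iteration}
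By Rabin's theorem~\cite{Rab69}, $\neg\varphi$ is recognised by a non-deterministic parity automaton. As in Lemma~\ref{lem-ref}, we let it guess the set~$X$. We obtain a set of states~$Q$ with priorities, subsets $I,Z\subseteq Q$, and two sets of transitions $\Delta,\Delta^\bullet\subseteq Q\times\Sigma\times Q\times Q$, where $\Delta^\bullet$ is used at the node~$x$. A run \emph{avoids} a set $Y$ if it gives no node of $Y$ a state in~$Z$.

For a node $w$ and a set $R\subseteq Q$, we define an operator $F_{w,R}$ on subsets of~$T_w$. We let $v\notin F_{w,R}(Y)$ if some accepting run on $T_w$ starts in~$R$, avoids~$Y$, and uses $\Delta^\bullet$ at $v$ and $\Delta$ elsewhere. The set $F_{w,R}(Y)$ grows with $Y$ and shrinks when $R$ grows. The operator defined by $\varphi$ is $F_{\varepsilon,I}$.

Fix $w$ and~$R$, and write $G=F_{w,R}$. For $u\in T_w$ and $Y\subseteq T_w$, we define two sets of states.
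\begin{itemize}
\item $\Dn(u,Y)$ is the set of states from which there is an accepting $\Delta$-run on $T_u$ that avoids~$Y$.
\item $\Up(u,Y)$ is the set of states that $u$ can get in an accepting $\Delta$-run on $T_w$ without the proper descendants of~$u$, which starts in $R$ and avoids $Y\setminus\{u\}$. In particular, $\Up(w,Y)=R$.
\end{itemize}
Both sets shrink when $Y$ grows. Let $a=T(u)$, and call $p$ \emph{allowed} if $p\notin Z$ or $u\notin Y$. Cutting runs at $u$ gives the following facts.
\begin{enumerate}
\item[(F1)] $p\in\Dn(u,Y)$ exactly when $p$ is allowed and $(p,a,p^0,p^1)\in\Delta$ for some $p^0\in\Dn(u0,Y)$ and $p^1\in\Dn(u1,Y)$.
\item[(F2)] $p^0\in\Up(u0,Y)$ exactly when $(p,a,p^0,p^1)\in\Delta$ for some allowed $p\in\Up(u,Y)$ and some $p^1\in\Dn(u1,Y)$. The case of $u1$ is symmetric.
\item[(F3)] $u\notin G(Y)$ exactly when $(p,a,p^0,p^1)\in\Delta^\bullet$ for some allowed $p\in\Up(u,Y)$, some $p^0\in\Dn(u0,Y)$ and some $p^1\in\Dn(u1,Y)$.
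\item[(F4)] $G(Y)\cap T_u=F_{u,\Up(u,Y)}(Y\cap T_u)$.
\end{enumerate}

\begin{lemma}\label{lem-compare}
Let $u\in T_w$ and $R'\subseteq Q$.
\begin{enumerate}
\item If $R'\subseteq\Up(u,G^\delta)$ for all $\delta<\gamma$, then $G^\gamma\cap T_u\subseteq F_{u,R'}^\gamma$.
\item If $\Up(u,G^\delta)\subseteq R'$, then $F_{u,R'}^\eta\subseteq G^{\delta+\eta}$ for all~$\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are proved by induction, and the zero and limit cases are immediate. For (1), by (F4),
\[
G^{\delta+1}\cap T_u=F_{u,\Up(u,G^\delta)}(G^\delta\cap T_u)\subseteq F_{u,R'}(F^\delta_{u,R'}).
\]
For (2), we have $\Up(u,G^{\delta+\eta})\subseteq R'$, so (F4) gives
\[
F_{u,R'}(F^\eta_{u,R'})\subseteq F_{u,\Up(u,G^{\delta+\eta})}(G^{\delta+\eta}\cap T_u)\subseteq G^{\delta+\eta+1}.\qedhere
\]
\end{proof}

\subsection{From \MSO{} to descent automata}
The states of~$\cD$, and also its colours, are the triples $(q,D,R)\in Q\times2^Q\times2^Q$, with the priority of~$q$. The first component follows a run. The other two describe the sets $\Dn$ and $\Up$ just before a limit stage.

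From state $(q,D,R)$ at a node with letter~$a$, a move gives colours $(q^0,D^0,R^0)$ and $(q^1,D^1,R^1)$ to the two successors. There must be a bit $z$, meant to say that the node has not yet entered the fixpoint, for which the conditions below hold. We call $p$ \emph{permitted} if $p\notin Z$ or $z=1$.
\begin{enumerate}
\item[(M0)] $q$ is permitted and $(q,a,q^0,q^1)\in\Delta$.
\item[(M1)] Each $p\in D$ is permitted, and $(p,a,p^0,p^1)\in\Delta$ for some $p^0\in D^0$ and $p^1\in D^1$.
\item[(M2)] For each $p^0\in R^0$, we have $(p,a,p^0,p^1)\in\Delta$ for some permitted $p\in R$ and some $p^1\in D^1$. The condition on $R^1$ is symmetric.
\item[(M3)] If $z=1$, then $(p,a,p^0,p^1)\in\Delta^\bullet$ for some $p\in R$, $p^0\in D^0$ and $p^1\in D^1$.
\end{enumerate}
A successor of colour $(q',D',R')$ receives a keeping edge to state $(q',D',R')$, and a descending edge to $(p,\emptyset,R')$ for each $p\in D'$. No state is loaded.

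\begin{proposition}\label{prop-mso-complete}
Let $r\ge1$. If $q\in\Dn(w,F_{w,R}^{\omega^r})$, then $(w,(q,\emptyset,R))\in W_r$.
\end{proposition}

\begin{proof}
We argue by induction on~$r$. Let $G=F_{w,R}$ and $\alpha=\omega^r$. Take an accepting run $\rho$ from $(w,q)$ that avoids~$G^\alpha$. For $u\in T_w$, let
\[
D_u=\bigcap_{\delta<\alpha}\Dn(u,G^\delta),\qquad R_u=\bigcap_{\delta<\alpha}\Up(u,G^\delta).
\]
These are decreasing intersections of finite sets, so each is attained at some $\delta<\alpha$. Also $R_w=R$. Automaton gives each proper descendant $u$ of $w$ the colour $(\rho(u),D_u,R_u)$, and uses $z=1$ at a node $u$ exactly when $u\notin G^\alpha$.

Condition (M0) holds because $\rho$ avoids~$G^\alpha$. For the other conditions at~$u$, choose $\delta<\alpha$ so large that the intersections at $u$, $u0$ and $u1$ are attained at~$\delta$, and that $u\in G^\delta$ if $u\in G^\alpha$. Then (M1), (M2) and (M3) follow from (F1), (F2) and (F3) with $Y=G^\delta$; for (M3), note that $z=1$ implies $u\notin G^{\delta+1}$. Infinite paths of keeping edges follow~$\rho$, so they satisfy the parity condition.

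It remains to check that descending edges end in $W_{r-1}$, which is trivial if $r=1$. Let $r\ge2$ and $p\in D_u$. Choose $\delta<\alpha$ with $\Up(u,G^\delta)=R_u$, and let $\eta=\omega^{r-1}$. Since $\delta+\eta<\alpha$, we have $p\in\Dn(u,G^{\delta+\eta})$. By Lemma~\ref{lem-compare}(2), $p\in\Dn(u,F^\eta_{u,R_u})$. Hence $(u,(p,\emptyset,R_u))\in W_{r-1}$ by induction.
\end{proof}

\begin{proposition}\label{prop-mso-sound}
Consider an accepting ordinal run of $\cD$ with a countable initial label. If $(w,(q,D,R))$ is active with label at least~$\gamma$, then $q\in\Dn(w,F^\gamma_{w,R})$.
\end{proposition}

\begin{proof}
All labels are countable. We argue by induction on~$\gamma$, for all threads at once. Let $G=F_{w,R}$. Following the keeping edges from the given thread, we obtain a state $(q_u,D_u,R_u)$ and a bit $z_u$ at every $u\in T_w$. The labels of these threads are at least that of the given one. Let $N=\{u\mid z_u=1\}$.

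We prove by an inner induction on $\delta<\gamma$ that, for all $u\in T_w$,
\[
D_u\subseteq\Dn(u,G^\delta),\qquad R_u\subseteq\Up(u,G^\delta),\qquad N\cap G^{\delta+1}=\emptyset.
\]
The inner hypothesis gives $N\cap G^\delta=\emptyset$, so permitted states are allowed for $Y=G^\delta$.

By (A3), for every sufficiently deep $u$ and every $p\in D_u$, the thread $(u,(p,\emptyset,R_u))$ is active with label at least~$\delta$. The outer hypothesis gives $p\in\Dn(u,F^\delta_{u,R_u})$. The inner hypothesis and Lemma~\ref{lem-compare}(1) give $G^\delta\cap T_u\subseteq F^\delta_{u,R_u}$. Hence $p\in\Dn(u,G^\delta)$. This proves the first inclusion at all nodes beyond some depth, and (M1) and (F1) propagate it up to~$w$.

The second inclusion holds at~$w$, and (M2) and (F2) propagate it downwards. Then (M3) and (F3) show that no node of $N$ belongs to $G^{\delta+1}$. This completes the inner induction.

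It follows that $N\cap G^\gamma=\emptyset$. By (M0) and (A1), $u\mapsto q_u$ is an accepting run from $(w,q)$ that gives states of $Z$ only to nodes of~$N$. So it avoids~$G^\gamma$.
\end{proof}

\subsection{Results about closure ordinals}

\begin{theorem}\label{thm-mso}
The closure ordinal of a monotone \MSO{} formula over countable trees is either $\omega_1$ or smaller than~$\omega^\omega$, and it is decidable which case occurs. All these values are attained.
\end{theorem}

\begin{proof}
We first work over labellings of the binary tree. Let trees carry one more mark, ignored by~$\varphi$. Let $\cC$ accept the binary trees in which exactly one node is marked, and this node is not the root and belongs to the least fixpoint.

We add to $Q$ a few states, not reachable from~$I$, which search for the marked node and give it, and no other node, a state in~$Z$. The searching state $f$ has odd priority. On trees accepted by~$\cC$, we then have $f\in\Dn(\varepsilon,Y)$ exactly when the marked node is not in~$Y$. We apply Theorem~\ref{thm-pump} with $(f,\emptyset,I)$ as the initial state of~$\cD$.

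Suppose that the answer is an integer~$n$. By Proposition~\ref{prop-mso-complete}, in every tree, every node of the least fixpoint other than the root has rank smaller than~$\omega^n$. So the closure ordinal is at most $\omega^n+1$.

Suppose that the answer is ``unbounded''. By Proposition~\ref{prop-mso-sound}, for every countable $\gamma$ there is a tree whose marked node is in the least fixpoint and has rank at least~$\gamma$. The iteration on a countable tree has countable length, so the closure ordinal is~$\omega_1$.

Countable trees are encoded in the binary tree by the first-child, next-sibling encoding. The set of encodings is \MSO-definable, and $\varphi$ translates into a monotone formula that gives the same ranks on encodings and is false elsewhere. This proves the dichotomy and its decidability.

The formula $\mathbf{AX}\,X$ has closure ordinal $\omega_1$ over countable trees. Let $\alpha<\omega^r$. The nodes $0^{n_1}1\cdots0^{n_r}1$ of the binary tree, ordered lexicographically by $(n_1,\dots,n_r)$, form a definable well-order of type~$\omega^r$. Its initial segment of type $\alpha$ is definable too. The formula ``the tree is the binary tree, $x$ is in this segment, and all its predecessors in this order are in~$X$'' has closure ordinal~$\alpha$.
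\end{proof}

A formula may be relativised to any \MSO-definable class of countable trees. Taking a class that consists of one regular tree excludes the value~$\omega_1$.

\begin{corollary}
On the infinite binary tree, and on any regular tree, every \MSO-definable monotone induction reaches its least fixpoint in fewer than $\omega^\omega$ steps.
\end{corollary}

\begin{corollary}
The countable closure ordinals of the two-way $\mu$-calculus, over all Kripke structures, are exactly the ordinals below~$\omega^\omega$.
\end{corollary}

\begin{proof}
All ordinals below $\omega^\omega$ occur by~\cite{MV19}. Conversely, suppose that a node of some structure has countable rank~$\alpha$. Take a countable elementary submodel of a sufficiently large $H(\kappa)$ that contains the structure, the node and all ordinals up to~$\alpha$. Fixpoints of modal formulas are computed by transfinite iteration, so its transitive collapse computes them correctly. This gives a countable structure with a node of rank~$\alpha$.

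The two-way unwinding of this structure is a countable tree, with the directions of edges recorded in the labels. Unwinding preserves ranks, and the formula is expressible in \MSO{} on such trees. A countable closure ordinal is therefore also the closure ordinal over countable trees, and Theorem~\ref{thm-mso} applies.
\end{proof}

\section{Conclusion}

Table~\ref{tab-summary} lists the results. All of them follow from one pumping theorem, in which a finite game decides between a finite bound and runs with arbitrary ordinal labels.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
formulas & trees & closure ordinal & algorithm\\
\hline
\QCTL, $\mu$-calculus & all & $\omega_1\cdot a+\omega\cdot b+c$, or $\infty$ & computes the value\\
\QCTL, $\mu$-calculus & finite arity & below $\omega^2$, or $\omega_1$ & computes the value\\
\MSO & countable & below $\omega^\omega$, or $\omega_1$ & decides the case\\
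\hline
\end{tabular}
\medskip
\caption{Closure ordinals of monotone formulas}\label{tab-summary}
\end{table}

Some questions remain open. For general \MSO{} formulas, we compute a bound below $\omega^\omega$ but not the exact value, and we do not classify the closure ordinals over uncountable trees. We also leave open the complexity of computing closure ordinals for the $\mu$-calculus.

\end{document}
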